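\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bI}{\mathbb I}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\tA}{\widetilde{\mathsf A}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Mirror symmetry for Fano blowups of Grassmannians]{Mirror symmetry for all Fano blowups of Grassmannians along smooth Schubert varieties}
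\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blowup of $G(k,n)$ along a smooth Schubert variety. We add one Pl\"ucker coordinate to the Marsh--Rietsch superpotential. Whenever $X$ is Fano, we prove that the Jacobi ring of the resulting function is isomorphic to the small quantum cohomology of $X$ with the quantum parameters inverted. The isomorphism holds torus-equivariantly, and no extension of the critical locus is needed. This generalizes and sharpens a theorem of Hu, Ke, Li and Song on the blowup of $G(2,n)$ along $G(2,n-1)$. We also show that the Fano hypothesis cannot be dropped, and we prove a version with a mirror map for many blowups that are not Fano.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the small quantum cohomology ring of a Fano manifold is the Jacobi ring of a function, its superpotential. For toric Fano manifolds, blowing up a torus-invariant subvariety adds one monomial to the superpotential. In this paper we establish an equally simple rule for the Grassmannian $\bG=G(k,n)$.

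Put $m=n-k$ and let $e_1,\dots,e_n$ be the standard basis of $\bC^n$. By \cite[Theorem 5.3]{LW90}, the smooth Schubert varieties of $\bG$ are, up to translation, the subvarieties
\[
Z=\{V\in\bG\mid \langle e_{n-a+1},\dots,e_n\rangle\le V\le\langle e_{s+1},\dots,e_n\rangle\}.
\]
Here either $0\le a<k$ and $0\le s<m$, or $Z$ is a point and we take $(a,s)=(0,m)$. The partition of $Z$ is $\lambda=(m^a,s^{k-a})$ and its codimension is $c=|\lambda|$. We assume $c\ge2$ and write $X=\Bl_Z\bG$.

Let $H$ be the pullback of the hyperplane class and $E$ the exceptional divisor, so that $c_1(X)=nH-(c-1)E$. Hu, Ke, Li and Song \cite[Section 2]{HKLS25} showed that the Mori cone of $X$ is spanned by classes $e$ and $\ell-e$ with
\[
H\cdot e=0,\qquad E\cdot e=-1,\qquad H\cdot(\ell-e)=E\cdot(\ell-e)=1,
\]
and that $X$ is Fano if and only if $c\le n$. The corresponding quantum parameters $q_1$ and $q_2$ have degrees $c-1$ and $n-c+1$. We write $[q^{-1}]$ for the inversion of both.

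The same authors began the study of mirror symmetry for these Fano blowups, and treated the family $X_{2,n}$, where $X_{k,n}=\Bl_{G(k,n-1)}G(k,n)$. They introduced a Laurent polynomial $f_{\rm tor}$ and identified its Jacobi ring with $QH^*(X_{2,n})$, up to an extension of the spectrum of the Jacobi ring \cite[Theorem 1.4]{HKLS25}.

The variety $X_{k,n}$ is itself a Schubert variety in a two-step flag variety, and later work has gone in that direction. Li, Rietsch and Yang \cite{LRY26} conjectured a mirror for every smooth Fano Schubert variety. They proved their conjecture for a smooth Schubert divisor in the complete flag variety, using \cite{LSXY25}. Chen and Kalashnikov \cite{CK26a} gave a presentation of the equivariant quantum cohomology of quiver Schubert varieties, a class which contains $X_{k,n}$. See also \cite{Mas26} on Fano blowups of Grassmannians. To our knowledge, no Jacobi ring description covering all the Fano blowups $\Bl_Z\bG$ was available.

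Our mirror is built from that of Marsh and Rietsch \cite{MR20}. Take a second copy of $G(k,n)$, and represent its points by $k\times n$ matrices with columns $v_1,\dots,v_n$. For a partition $\nu$ in the $k\times m$ rectangle, let $p_\nu=\det(v_{\nu_k+1},v_{\nu_{k-1}+2},\dots,v_{\nu_1+k})$. Set
\[
\hat q=(-1)^{k-1}q_1q_2,\qquad v_{i+n}=\hat q\,v_i,\qquad \Delta_i=\det(v_i,\dots,v_{i+k-1}).
\]
Let $\check X$ be the affine open set on which all $\Delta_i$ are nonzero. We define a function on $\check X\times(\bC^*)^2$ by
\begin{equation}\label{eq:fZ}
f_Z=\sum_{j=0}^{m-1}\frac{p_{(j+1,j^{k-1})}}{p_{(j^k)}}
+\sum_{j=1}^{k-1}\frac{p_{(m^j,1)}}{p_{(m^j)}}
+q_1q_2\frac{p_{((m-1)^{k-1})}}{p_{(m^k)}}
+\frac1{q_1}\frac{p_\lambda}{p_\emptyset}.
\end{equation}
Without the last term, this is the Marsh--Rietsch superpotential of $\bG$.

The diagonal torus $T\subset GL_n$ acts on $X$. We write $H_T^*({\rm pt})=\bC[t]=\bC[t_1,\dots,t_n]$, where $t_i=-c_1^T(\bC e_i)$. Let $\Jac_T(f_Z)$ be the coordinate ring of the zero scheme, in $\check X\times\bC^n\times(\bC^*)^2$, of the one-form
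\begin{equation}\label{eq:form}
df_Z+\sum_{i=1}^nt_i\,d\log(\Delta_{i+1}/\Delta_i),
\end{equation}
where $d$ is taken along $\check X$. Setting $t=0$ gives the usual relative Jacobi ring $\Jac(f_Z)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Z$ be any smooth Schubert variety of codimension at least two in $G(k,n)$ such that $X=\Bl_ZG(k,n)$ is Fano. Then there is an isomorphism of $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebras
\[
\Jac_T(f_Z)\cong QH_T^*(X)[q^{-1}]
\]
which sends $f_Z$ to $c_1^T(X)$ and $q_1^{-1}p_\lambda/p_\emptyset$ to $E$. In particular, $\Jac(f_Z)\cong QH^*(X)[q^{-1}]$.
\end{theorem}

Thus $f_Z$ has exactly $\dim H^*(X)$ critical points, counted with multiplicity, for \emph{every} $(q_1,q_2)\in(\bC^*)^2$. For $X_{2,n}$, the function $f_{\rm tor}$ is the restriction of $f_Z$ to an open torus. This torus can miss critical points (Example \ref{ex:tor}), so an extension is really needed in \cite{HKLS25}, and $\check X$ supplies it.

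Our second result describes the two rings explicitly. By duality, every Fano case reduces to one with $a\le1$ (Lemma \ref{lem:reduction}). Define
\[
\begin{array}{lll}
\tA=\bC[t][y_1,\dots,y_k,\mu],& W=S_k,&\text{if }a=0,\\[2pt]
\tA=\bC[t][y_1,\dots,y_k,x_1,\dots,x_k],\quad& W=S_k\times S_k,\quad&\text{if }a=1,
\end{array}
\]
and let $\sA=\tA^W$. If $a=1$, put $\mu=\sum_j y_j-\sum_i x_i$. In both cases put $\theta_l=t_l+\mu$ for $1\le l\le s$, put $\theta_l=t_l$ for $s<l\le n$, and set
\[
g(u)=\prod_{j=1}^k(u-y_j),\qquad \epsilon=\frac1{q_1}\prod_{j=1}^k\prod_{l=1}^s(y_j-\theta_l).
\]
If $a=1$, we also need
\[
\bar g(u)=\prod_{i=1}^k(u-x_i),\qquad P(u)=\prod_{s<l<n}(u-\theta_l),\qquad Q(u)=(u-\theta_n)\prod_{l=1}^s(u-\theta_l).
\]
Let $\cR$ be the quotient of $\sA[q_1^{\pm1},q_2^{\pm1},\epsilon^{-1}]$ by the relations
\begin{align}
&\textstyle\prod_{l=1}^n(u-\theta_l)\equiv\hat q\pmod g,&&\epsilon=\mu,&&\text{if }a=0,\label{eq:rel0}\\
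&\epsilon P+g\equiv0\pmod{\bar g},&&Q\bar g\equiv\hat q\epsilon\pmod g,&&\text{if }a=1.\label{eq:rel1}
\end{align}
Each congruence stands for the vanishing of the $k$ coefficients of a remainder.

\begin{theorem}\label{thm:pres}
If $X$ is Fano and $a\le1$, then $QH_T^*(X)[q^{-1}]\cong\cR$. Under this isomorphism, $QH_T^*(X)$ is the image of $\sA[q_1,q_2]$.
\end{theorem}

The Fano hypothesis cannot be removed from Theorem \ref{thm:main}. For $Z=G(k,n-s)$, the ring $\Jac(f_Z)$ is free of rank $\dim H^*(X)$ only if $X$ is Fano (Proposition \ref{prop:sharp}). Our third result shows that $f_Z$ still computes quantum cohomology outside the Fano range, after completion and a mirror map. It applies to every $Z$ with $c<2n-4$, to all the $G(k,n-s)$, and to points. For a divisor class $D$, let $\partial_D$ be the derivation with $\partial_Dq^{\mathbf d}=(D\cdot\mathbf d)q^{\mathbf d}$.

\begin{theorem}\label{thm:nonFano}
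Suppose that $\min(a,s)\le1$. Then there exist $\tau\in H_T^*(X)[[q_1,q_2]]$ without constant term and an injective homomorphism of $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebras
\[
\Psi:\Jac_T(f_Z)\longrightarrow\big(H_T^*(X)[[q_1,q_2]][q^{-1}],\star_\tau\big)
\]
to the big quantum cohomology at $\tau$, whose image spans the target over $\bC[t][[q_1,q_2]]$. Moreover, $\Psi(f_Z)=c_1^T(X)+\partial_{c_1(X)}\tau$.
\end{theorem}

The proofs have three steps. First, for $a\le1$ we realize $X$ as a GIT quotient of a vector space. The case $a=1$ uses an elementary modification of the tautological bundle along $E$. Second, we deduce from the big $I$-function of Ciocan-Fontanine and Kim \cite{CFK16} that the relations of $\cR$ hold in quantum cohomology. Third, we identify $\Jac_T(f_Z)$ with $\cR$ and show that it is an integral domain, which rules out further relations. The equivariant parameters are essential for this last argument.

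\begin{remark}
Several ingredients have precedents. The last term of \eqref{eq:fZ} is suggested by \cite{MR20}, where $p_\lambda/p_\emptyset$ represents $[Z]$, and by Iritani's blowup theorem \cite{Iri23}, where $[Z]$ enters the change of variables. For $a=0$, the variety $X$ is a symplectic cut of $\bG$, and \eqref{eq:rel0} has the form predicted by the quantum GIT conjecture \cite{PT24}. GIT models of blowups were used to compute $I$-functions in \cite{CLS22}. The homomorphism $\kappa$ of Section \ref{sec:A} is a version of Woodward's quantum Kirwan map \cite{Woo12}. Relations of the shape \eqref{eq:Batyrev} appear in \cite{GS18}, and were proved for Fano quiver flag varieties in \cite{GK24}. Finally, Lemma \ref{lem:crit} extends Karp's description \cite{Kar18} of the critical points for $\bG$ as fixed points of a cyclic shift.
\end{remark}

\begin{remark}
We make no claim for $\min(a,s)\ge2$, where $X$ is never Fano. We also do not compare quantum $D$-modules, nor do we compare $f_Z$ for $X_{k,n}$ with the superpotential of \cite{LRY26}.
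\end{remark}

Section \ref{sec:GIT} contains the GIT construction. Section \ref{sec:A} treats the A-side. Section \ref{sec:B} treats the B-side and completes the proofs of the three theorems. Section \ref{sec:sharp} discusses $f_{\rm tor}$ and the necessity of the Fano hypothesis.

Convention: cohomology has complex coefficients, and divisor classes have degree one.

\section{The blowup $\Bl_ZG(k,n)$ as a GIT quotient}\label{sec:GIT}

In this section we reduce to the case $a\le1$, and then present $X$ as a quotient of a vector space.

\subsection{Reduction to $a\le1$}

\begin{lemma}\label{lem:reduction}
If $X$ is Fano, then $\min(a,s)\le1$. It suffices to prove Theorems \ref{thm:main} and \ref{thm:nonFano} for $a\le1$.
\end{lemma}

\begin{proof}
If $a,s\ge2$, then $k,m\ge3$ and $c=km-(k-a)(m-s)\ge2n-4>n$.

Give $(\bC^n)^*$ the ordered basis $e_n^*,\dots,e_1^*$. Then $V\mapsto V^\perp$ exchanges $(k,a)$ with $(m,s)$, transposes $\lambda$, and replaces $t_i$ by $-t_{n+1-i}$. On the mirror side, use the standard isomorphism $G(k,n)\cong G(m,n)$ which matches $p_\nu$ with the Pl\"ucker coordinate of the transpose of $\nu$. It preserves the expression \eqref{eq:fZ}. Up to powers of $q_1q_2$, the list $\Delta_1,\dots,\Delta_{n+1}$ is
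\[
p_\emptyset,\ p_{(1^k)},\ \dots,\ p_{(m^k)},\ p_{(m^{k-1})},\ \dots,\ p_{(m)},\ p_\emptyset.
\]
Transposition reverses this list, so \eqref{eq:form} is preserved as well.
\end{proof}

From now on we assume $a\le1$. If $a=1$, then $k\ge2$ and $s<m$. Also $s\geq1$ may be assumed in that case for Theorems \ref{thm:main} and \ref{thm:nonFano}, but the arguments below allow $s=0$.

\subsection{The quotient construction}

Write $\bC^n=B\oplus M\oplus A$, where $B$ is spanned by the first $s$ basis vectors, $A$ by the last $a$, and $M$ by the others. Let $S$ and $S'$ be vector spaces of dimension $k$.

If $a=0$, let $N$ be a line, let $K=GL(S)\times GL(N)$, and set
\[
R=\Hom(S,B\otimes N^{-1})\oplus\Hom(S,M)\oplus N\ \ni\ (\beta,\alpha,\eta),\qquad \iota=(\eta\beta,\alpha).
\]
If $a=1$, let $K=GL(S)\times GL(S')$ and $N=\det S'\otimes(\det S)^{-1}$, and set
\begin{gather*}
R=\Hom(S,B\otimes N^{-1})\oplus\Hom(S',M)\oplus\Hom(S,A)\oplus\Hom(S,S')\ \ni\ (\beta,\alpha,\gamma,\psi),\\
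\eta=\det\psi\in N,\qquad\iota=(\eta\beta,\alpha\psi,\gamma).
\end{gather*}
In both cases $\iota$ is a linear map $S\to\bC^n$, and $K\times T$ acts on $R$.

Let $\iota_J$ be the maximal minor of $\iota$ indexed by a $k$-subset $J$. The $J$-th Pl\"ucker coordinate vanishes on $Z$ exactly when $J$ meets $\{1,\dots,s\}$, or when $a=1$ and $n\notin J$. These coordinates generate the ideal sheaf of $Z$. For such $J$ we have $\iota_J=\eta\,\iota_J'$ with $\iota'_J$ a polynomial on $R$. Let $R^\circ\subset R$ be the open set on which some $\iota_J$ and some $\iota'_{J'}$ are nonzero.

\begin{proposition}\label{prop:GIT}
There is a $T$-equivariant principal $K$-bundle $R^\circ\to X$, under which $S$ descends to the pullback $\mathcal S$ of the tautological bundle and $N$ descends to $\cO(E)$. Moreover, $R^\circ$ is the semistable locus of $R$ for a character of $K$.
\end{proposition}

\begin{proof}
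The map $R^\circ\to\bG$ given by the image of $\iota$ pulls the ideal of $Z$ back to $(\eta)$. It therefore lifts to a $K$-invariant and $T$-equivariant morphism $\rho:R^\circ\to X$, with $\rho^*E=\{\eta=0\}$.

We construct data of the same kind on $X$. Let $\eta$ be the canonical section of $\cO(E)$. The $B$-component of $\mathcal S\to\bC^n$ vanishes on $E$, so it equals $\eta\beta$ for a unique $\beta$. If $a=0$, let $\alpha$ be the $M$-component.

If $a=1$, then $A$ is a line subbundle of $\mathcal S|_E$. Let $\mathcal S'\subset\mathcal S(E)$ be the locally free sheaf of sections whose polar part lies in $A$, and let $\psi:\mathcal S\to\mathcal S'$ be the inclusion. Locally $\psi={\rm diag}(\eta,1,\dots,1)$. Hence $\det\mathcal S'=(\det\mathcal S)(E)$ and $\det\psi=\eta$. The $M$-component of $\mathcal S\to\bC^n$ kills $A$ along $E$, so it equals $\alpha\psi$ for a unique $\alpha$. Let $\gamma$ be the $A$-component.

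In both cases we obtain a principal $K$-bundle of frames $\mathcal P\to X$ and an equivariant map $\mathcal P\to R$. This map lands in $R^\circ$, because the ideal of $Z$ generates $\cO(-E)$.

Conversely, on $R^\circ$ we have canonical identifications $S=\rho^*\mathcal S$ and $N=\rho^*\cO(E)$. Let $a=1$. At a point of $R^\circ$ with $\eta=0$, the injective map $\iota$ sends $\ker\psi\ne0$ into the line $A$. So $\psi$ has corank one there and $\iota(\ker\psi)=A$. Near this point, $\psi={\rm diag}(\eta,1,\dots,1)$ in suitable frames, and therefore $S'=\rho^*\mathcal S'$ as subsheaves of $\eta^{-1}S$. These identifications define a morphism $R^\circ\to\mathcal P$. The two morphisms are mutually inverse over $X\setminus E$, hence everywhere.

The products $\iota_J\iota'_{J'}$ are semi-invariants for a common character $\chi$, and $R^\circ$ is the union of their nonvanishing loci. So $R^\circ$ is the preimage of an open subset of the irreducible variety $R/\!\!/_\chi K$, and this open subset is $R^\circ/K=X$. Since $X$ is complete, it is all of $R/\!\!/_\chi K$.
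\end{proof}

We identify $H^*_{K\times T}({\rm pt})$ with $\sA$ by taking the $y_j$ and the $x_i$ to be the Chern roots of $S^*$ and $S'^*$, and $\mu=c_1(N)$. Then $W$ is the Weyl group of $K$. The restriction map $\sA\to H_T^*(X)$ sends $\sum_j y_j$ to $H$ and $\mu$ to $E$. It is surjective by the blowup formula, since $H^*(\bG)\to H^*(Z)$ is surjective. The weights of $R$ are
\begin{equation}\label{eq:weights}
\begin{array}{ll}
y_j-\theta_l\ \ (1\le l\le n),\quad \mu,&\text{if }a=0,\\[2pt]
y_j-\theta_l\ \ (l\le s\text{ or }l=n),\quad x_i-\theta_l\ \ (s<l<n),\quad y_j-x_i,\quad&\text{if }a=1.
\end{array}
\end{equation}
In both cases their sum is
\begin{equation}\label{eq:c1}
\varsigma=n\sum_jy_j-(c-1)\mu-k\sum_lt_l,
\end{equation}
and it restricts to $c_1^T(X)$.

\begin{lemma}\label{lem:GKM}
The action of $T$ on $X$ has finitely many fixed points and finitely many one-dimensional orbits.
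\end{lemma}

\begin{proof}
It suffices to show that the tangent weights at each fixed point are pairwise linearly independent. The tangent weights at a fixed point of $\bG$ are the vertices of a product of two simplices, lying in an affine hyperplane which misses the origin. So any set of at most three of them is linearly independent.

At a fixed point on $E$ with normal direction of weight $w$, the tangent weights are $w$, the differences $w'-w$ for the other normal weights $w'$, and the tangent weights of $Z$. Any two of these involve at most three weights of $\bG$, and are independent.
\end{proof}

\section{Mirror symmetry for $\Bl_ZG(k,n)$: A-side}\label{sec:A}

The aim of this section is the following statement, which is proved in Section \ref{subsec:rel}. We put $\cQ=QH_T^*(X)[q^{-1}]$ if $X$ is Fano. Otherwise $\cQ$ denotes the target of $\Psi$ in Theorem \ref{thm:nonFano}, with $\tau$ as in Proposition \ref{prop:kappa}.

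\begin{theorem}\label{thm:A}
The homomorphism $\kappa:\sA\to\cQ$ of Proposition \ref{prop:kappa} induces a homomorphism of $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebras $\cR\to\cQ$.
\end{theorem}

\subsection{The big $I$-function}

Consider the space of maps $\bP^1\to[R/K]$ of class $\mathbf d$ which send the generic point to $X$. The group $\bC^*$ acts on it by rotating $\bP^1$, with equivariant parameter $z$. Let $F_{\mathbf d}$ be the fixed locus on which the whole degree is concentrated at $0$. It has evaluation maps ${\rm ev}_0$ to $[R/K]$ and ${\rm ev}_\infty$ to $X$. For $h\in\sA$, and for a formal parameter $\mathbf h$ in $\sA$, put
\[
I[h]=\sum_{\mathbf d}q^{\mathbf d}({\rm ev}_\infty)_*\frac{{\rm ev}_0^*h\cap[F_{\mathbf d}]^{\rm vir}}{e(N^{\rm vir})},\qquad \bI(\mathbf h)=I[e^{\mathbf h/z}].
\]
We use the following result of Ciocan-Fontanine and Kim. It applies by Proposition \ref{prop:GIT} and Lemma \ref{lem:GKM}.

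\begin{proposition}[{\cite[Theorem 3.3]{CFK16}}]\label{prop:CFK}
Suppose that a reductive group $K$ acts freely on the semistable locus of a representation $R$, with projective quotient $X$. Suppose that a torus $T$ acts on $R$ commuting with $K$, and has isolated fixed points and isolated one-dimensional orbits on $X$. Then $\bI(\mathbf h)$ lies on Givental's Lagrangian cone of the $T$-equivariant Gromov--Witten theory of $X$.
\end{proposition}

By the description of the cone in \cite{Giv04}, this means that
\begin{equation}\label{eq:Birkhoff}
\bI(\mathbf h)=\bS_{\tau(\mathbf h)}\,U(\mathbf h,z).
\end{equation}
Here $\bS_\tau={\rm id}+O(z^{-1})$ is the usual fundamental solution. It satisfies $\bS_\tau1=1+\tau/z+O(z^{-2})$, and its derivative in a direction $\gamma\in H_T^*(X)$ is $z^{-1}\bS_\tau\circ(\gamma\,\star_\tau)$. The power series $\tau$ and $U$ in $(q,\mathbf h)$ have constant terms $0$ and $1$, and the coefficients of $U$ are polynomial in $z$. Both series are determined order by order by the terms $z^i$ with $i\ge-1$ in \eqref{eq:Birkhoff}. Hence their coefficients lie in non-localized equivariant cohomology.

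We next make $I[h]$ explicit. The formula is the familiar abelianization formula, see \cite{Web18}. We recall the computation in order to show that it needs no hypothesis on the abelian quotient.

Let $d$ be a cocharacter of the maximal torus of $K$. Its curve class has degree $\sum_j\pr{y_j}d$ on $H$ and degree $\pr\mu d$ on $E$. Write $q^d$ for the corresponding monomial, and put $\bar q^{\,d}=q^d\prod_{\alpha>0}(-1)^{\pr\alpha d}$, where $\alpha$ runs over the positive roots of $K$. For $h\in\tA$, let $h^{(d)}$ be obtained by substituting $w+\pr wdz$ for every linear form $w$, where $\pr{t_l}d=0$. Set
\[
\omega=\prod_{\alpha>0}\alpha,\qquad \pi(h)=\sum_{\sigma\in W}\sigma(h/\omega)\in\sA,\qquad
\Gamma_d=\prod_w\frac{\prod_{l\le0}(w+lz)}{\prod_{l\le\pr wd}(w+lz)},
\]
where $w$ runs over the weights \eqref{eq:weights}. Let $R_d\subset R$ be the sum of the weight spaces with $\pr wd\ge0$, and let $X_d\subset X$ be the image of $R_d\cap R^\circ$.

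\begin{lemma}\label{lem:I}
For $h\in\tA$ we have
\[
I[\pi(h)]=\sum_d\bar q^{\,d}\,\pi\big(h^{(d)}\Gamma_d\big)\big|_X .
\]
The $d$-th term is supported on the closed set $X_d$. In each curve class, only finitely many $d$ have $X_d\ne\emptyset$.
\end{lemma}

\begin{proof}
A point of $F_{\mathbf d}$ consists of a $\bC^*$-equivariant $K$-bundle on $\bP^1$ with trivial action on the fibre at $\infty$, and an invariant section of the associated $R$-bundle which lies in $R^\circ$ at $\infty$. By the Rees construction, the bundle comes from a cocharacter $d$, unique up to $W$. Its equivariant automorphism group is the parabolic subgroup $K_d$ whose roots are nonnegative on $d$, and its invariant sections form the space $R_d$. So $F_{\mathbf d}$ is the disjoint union of the varieties $(R_d\cap R^\circ)/K_d$, over the $W$-orbits of cocharacters of class $\mathbf d$. This gives the finiteness, as $F_{\mathbf d}$ is of finite type.

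Each of these varieties is the zero locus of a transverse section of $R/R_d$ on the flag bundle $R^\circ/K_d\to X$. The virtual tangent space is $\chi(\bP^1,R)-\chi(\bP^1,{\rm Lie}\,K)$. A weight $w$ with $\pr wd=b$ contributes the weights $w+lz$ to $H^0$ for $0\le l\le b$, and to $H^1$ for $b<l<0$. The fixed part is the tangent bundle of $(R_d\cap R^\circ)/K_d$. For $h_0\in\sA$ we have ${\rm ev}_0^*h_0=h_0^{(d)}$. Pushing forward to the flag bundle and then to $X$, we find that the orbit contributes to $I[h_0]$ the restriction of
\[
\sum_{d'\in Wd}q^{d'}h_0^{(d')}\,\Gamma_{d'}\prod_{\text{roots }\alpha}\frac{\prod_{l\le\pr\alpha{d'}}(\alpha+lz)}{\prod_{l\le0}(\alpha+lz)}
=\sum_{d'\in Wd}\bar q^{\,d'}\,\frac{(h_0\omega)^{(d')}}{\omega}\,\Gamma_{d'}.
\]
For $h_0=\pi(h)$ we have $h_0\omega=\sum_\sigma{\rm sgn}(\sigma)\sigma(h)$, and the formula follows.

Finally, $\pi$ is up to sign the pushforward from the bundle of complete flags, formed with a Borel subgroup of $K_d$. The series $\Gamma_d$ is divisible by the Euler class of $R/R_d$, whose tautological section vanishes only over $X_d$. This proves the assertion on supports.
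\end{proof}

\begin{proposition}\label{prop:kappa}
Put $\tau=\tau(0)$. There is a homomorphism of $\bC[t]$-algebras
\[
\kappa:\sA\to(H_T^*(X)[[q_1,q_2]],\star_\tau)
\]
with the following properties.
\begin{enumerate}
\item Modulo $(q_1,q_2)$, it is the restriction map.
\item The series $\bS_\tau^{-1}I[h]$ has no negative powers of $z$, and at $z=0$ it equals $\kappa(h)\star_\tau U(0,0)$.
\item If $D\in\sA$ has degree one, then $\kappa(D)=D|_X+\partial_D\tau$.
\item If $X$ is Fano, then $\tau=0$, and $\kappa$ induces a surjection $\sA[q_1,q_2]\to QH_T^*(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nabla_h$ denote differentiation in $\mathbf h$ in the direction $h$, and define $\kappa(h)=(\nabla_h\tau)(0)$. Property (1) holds because $\bI\equiv e^{\mathbf h|_X/z}$ modulo $(q_1,q_2)$. Differentiating \eqref{eq:Birkhoff} gives
\[
z\nabla_h\bI=\bS_{\tau(\mathbf h)}\big(\nabla_h\tau\star_{\tau(\mathbf h)} U+z\nabla_hU\big).
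\]
At $\mathbf h=0$ the left side is $I[h]$, which proves (2). Since $U(0,0)$ is a unit, (2) shows that $\kappa$ is $\bC[t]$-linear and that $\kappa(1)=1$. Now apply $z\nabla_{h'}$ to the same identity and set $\mathbf h=0$. The left side becomes $I[hh']$. Applying $\bS_\tau^{-1}$ and setting $z=0$, we obtain $\kappa(hh')=\kappa(h)\star_\tau\kappa(h')$.

For $D$ of degree one we have $I[D]=(D|_X+z\partial_D)I[1]$. By the divisor equation, this equals
\[
\bS_\tau\big((D|_X+\partial_D\tau)\star_\tau U+z\partial_DU\big),
\]
which gives (3).

Let $X$ be Fano. The series $I[h]$ is homogeneous of degree $\deg h$ when $\deg z=1$. Hence $U(0,z)$ has degree zero, $\tau$ has degree one, and $\kappa$ preserves degrees. As $q_1$ and $q_2$ have positive degrees, we get $U(0,z)=1$. So $\tau$ is the coefficient of $z^{-1}$ in $I[1]$, and it is a linear combination of the classes $q_i\cdot1$ with $\deg q_i=1$.

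By Lemma \ref{lem:I}, the class $q_i\cdot 1$ can occur only if $X_d=X$ for some $d$ with $q^d=q_i$. In that case no nonzero semi-invariant vanishes identically on $R_d$. Its divisor class therefore has nonnegative degree on $d$. For $q_1$ this fails, because $\eta$ has class $E$ and $E\cdot e=-1$. If $\deg q_2=1$, then $c=n$, which forces $k\ge2$ and $s\ge2$. Then $\iota_{\{1,\dots,k\}}/\eta^2$ is a nonzero polynomial semi-invariant of class $H-2E$, and $(H-2E)\cdot(\ell-e)=-1$. Hence $\tau=0$.

Since $\kappa$ preserves degrees, its values are polynomial in $q_1,q_2$. Surjectivity follows from (1) and the graded Nakayama lemma.
\end{proof}

\subsection{Relations in quantum cohomology}\label{subsec:rel}

Let $\widetilde\cQ=\cQ\otimes_\sA\tA$, where $\sA$ acts on $\cQ$ through $\kappa$. This is a free $\cQ$-module of rank $|W|$.

\begin{proposition}\label{prop:Batyrev}
Every weight $w$ of $R$ is a unit of $\widetilde\cQ$, and for every cocharacter $\delta$ we have
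\begin{equation}\label{eq:Batyrev}
\prod_ww^{\pr w\delta}=\bar q^{\,\delta}\qquad\text{in }\widetilde\cQ.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\Pi_\delta=\prod_{\pr w\delta>0}\ \prod_{l=0}^{\pr w\delta-1}(w-lz),\qquad w_\delta=\Pi_\delta|_{z=0}.
\]
Comparing the factors of each weight gives $\Pi_\delta^{(d)}\Gamma_d=\Pi_{-\delta}^{(d-\delta)}\Gamma_{d-\delta}$. Extend $I[\,\cdot\,]$ linearly in $z$. Shifting the summation index in Lemma \ref{lem:I}, we get
\[
I[\pi(h\,\Pi_\delta)]=\bar q^{\,\delta}\,I[\pi(h^{(\delta)}\Pi_{-\delta})]\qquad\text{for all }h\in\tA.
\]
By Proposition \ref{prop:kappa}(2), it follows that $\kappa(\pi(hw_\delta))=\bar q^{\,\delta}\kappa(\pi(hw_{-\delta}))$. The pairing $(h,h')\mapsto\pi(hh')$ on the free $\sA$-module $\tA$ is perfect, by Poincar\'e duality for flag varieties. Therefore $w_\delta=\bar q^{\,\delta}w_{-\delta}$ in $\widetilde\cQ$.

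Take $\delta$ with $\pr{y_j}\delta=k+1$ for all $j$, with $\pr\mu\delta=k$, and, if $a=1$, with $\pr{x_i}\delta=k$ for all $i$. All the weights \eqref{eq:weights} are positive on this $\delta$. So $w_\delta=\bar q^{\,\delta}$, and all the weights are units. For general $\delta$ we may now divide by $w_{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The element $q_1\epsilon$ is a product of weights. So $\epsilon$ is a unit of $\widetilde\cQ$, hence of $\cQ$. We apply \eqref{eq:Batyrev} to the basis of cocharacters dual to $(y_1,\dots,y_k,\mu)$, or to $(y_1,\dots,y_k,x_1,\dots,x_k)$.

If $a=0$, the cocharacters dual to $y_1$ and $\mu$ have classes $\ell$ and $-e$. They give
\[
\prod_{l=1}^n(y_1-\theta_l)=\hat q,\qquad \frac{\mu}{q_1\epsilon}=\frac1{q_1}.
\]
If $a=1$, the cocharacters dual to $x_1$ and $y_1$ have classes $e$ and $\ell-e$. They give
\[
\frac{q_1\epsilon\,P(x_1)}{(-1)^kg(x_1)}=(-1)^{k-1}q_1,\qquad\frac{Q(y_1)\,\bar g(y_1)}{q_1\epsilon}=(-1)^{k-1}q_2.
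\]
That is, $\epsilon P(x_1)+g(x_1)=0$ and $Q(y_1)\bar g(y_1)=\hat q\epsilon$.

The elements $1,y_1,\dots,y_1^{k-1}$ of $\widetilde\cQ$ are linearly independent over $\cQ$. So a polynomial in $\cQ[u]$ which vanishes at $y_1$ is divisible by $g$. The same holds for $x_1$ and $\bar g$. This proves \eqref{eq:rel0} and \eqref{eq:rel1} in $\cQ$.
\end{proof}

\begin{example}
Let $Z$ be a line in $G(2,4)$, so that $a=s=1$, and set $t=0$. Write $\bar H=x_1+x_2$. The first relation in \eqref{eq:rel1} reads $\epsilon u^2+g=(1+\epsilon)\bar g$, so $\mu=\epsilon\bar H$. For general $(q_1,q_2)$ there are eight solutions with
\[
q_1\epsilon^2(1+\epsilon)^2=q_2,\qquad \bar H^2=q_1\epsilon(2+\epsilon),
\]
and two solutions with $\bar H=0$ and $q_1\epsilon^2+q_2(1+\epsilon)=0$. The total is $10=\dim H^*(X)$.
\end{example}

\section{Mirror symmetry for $\Bl_ZG(k,n)$: B-side}\label{sec:B}

In this section we prove the following theorem, which needs no Fano hypothesis.

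\begin{theorem}\label{thm:B}
There is an isomorphism of $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebras $\Jac_T(f_Z)\cong\cR$, which sends $q_1^{-1}p_\lambda/p_\emptyset$ to $\mu$ and $f_Z$ to the element $\varsigma$ of \eqref{eq:c1}. Moreover, $\cR$ is an integral domain of dimension $n+2$.
\end{theorem}

In Sections \ref{subsec:crit} and \ref{subsec:Jac}, points take values in an arbitrary $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebra. All identifications are therefore identifications of schemes.

\subsection{The critical point equations}\label{subsec:crit}

A point of $\check X$ is a sequence $(v_i)_{i\in\mathbb Z}$ of column vectors, up to $GL_k$, such that $v_{i+n}=\hat qv_i$ and all the matrices $G_i=(v_i,\dots,v_{i+k-1})$ are invertible. Define row vectors $\phi_i$ by
\begin{equation}\label{eq:twist}
\phi_iv_j=0\quad(i<j<i+k),\qquad\phi_iv_{i+k}=1.
\end{equation}
This is a normalization of the twist map of \cite{MS16}. We have $\phi_{i-n}=\hat q\phi_i$. Let $\Phi_i$ be the matrix with rows $\phi_{i-k+1},\dots,\phi_i$. Then $\Phi_iG_{i+1}$ is unitriangular, so
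\begin{equation}\label{eq:PhiDelta}
\det\Phi_i=\Delta_{i+1}^{-1}.
\end{equation}
Conversely, any sequence of rows with $\phi_{i-n}=\hat q\phi_i$ and with all $\Phi_i$ invertible determines a unique sequence $(v_i)$ as above by \eqref{eq:twist}.

Define the following functions on $\check X$; the notation will be justified by Proposition \ref{prop:Jac}. Let
\[
\mu=q_1^{-1}p_\lambda/p_\emptyset,\qquad\epsilon=q_1^{-1}\Delta_{s+1}/\Delta_1,
\]
and define $\theta_l$ from $t_l$ and $\mu$ as in the introduction. If $a=0$, then $\mu=\epsilon$, and we put $Y=0$. If $a=1$, then $p_\lambda=\det(v_{s+1},\dots,v_{s+k-1},v_n)$, so $\mu=\epsilon\,\phi_sv_n$ by Cramer's rule. In this case we let $Y$ be the $k\times k$ matrix $\epsilon\,v_n\phi_s$.

Given a $k\times k$ matrix $L$, put $L_i=L-Y$ for $s<i<n$ and $L_i=L$ for $0\le i\le s$. We extend $L_i$ and $\theta_i$ to all $i\in\mathbb Z$ with period $n$.

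\begin{lemma}\label{lem:crit}
The one-form \eqref{eq:form} vanishes at $(v_i)$ if and only if there is a matrix $L$ such that
\begin{equation}\label{eq:rec}
\phi_{i-1}=\phi_i(L_i-\theta_i)\qquad\text{for all }i.
\end{equation}
In that case $L$ is unique, and $f_Z=n\tr L-(c-1)\mu-k\sum_lt_l$.
\end{lemma}

\begin{proof}
Normalize $G_1=1$, and put $C_i=G_i^{-1}G_{i+1}$. Let $b_1,\dots,b_k$ be the standard column vectors. Then $C_i$ is an invertible companion matrix, that is, $C_ib_j=b_{j+1}$ for $j<k$. This identifies $\check X$ with the scheme of $n$-tuples of invertible companion matrices satisfying $C_1\cdots C_n=\hat q$.

We have $\det C_i=\Delta_{i+1}/\Delta_i$ and $\tr C_i=\det(v_i,\dots,v_{i+k-2},v_{i+k})/\Delta_i$. These $n$ traces are the terms of \eqref{eq:fZ} other than the last. Thus
\[
f_Z=\sum_{i=1}^n\tr C_i+\mu,\qquad
\mu=\frac{\det(C_1\cdots C_s)}{q_1}\cdot\begin{cases}1&\text{if }a=0,\\ b_k^{\top}C_{s+1}\cdots C_{n-1}b_1&\text{if }a=1.\end{cases}
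\]
We use these formulas to extend $f_Z$ and \eqref{eq:form} to all $n$-tuples of invertible companion matrices.

A tangent vector $\dot C_i$ is a matrix whose only nonzero column is the last. Since $\phi_i=b_k^\top G_{i+1}^{-1}$, we can write $G_i\dot C_iG_{i+1}^{-1}=\xi_i\phi_i$ with $\xi_i$ an arbitrary column vector. The derivatives of $\tr C_i$ and $\log\det C_i$ are $\phi_{i-1}\xi_i$ and $\phi_i\xi_i$. The derivative of $\mu$ is
\[
\mu\sum_{i=1}^s\phi_i\xi_i+\sum_{s<i<n}\phi_iY\xi_i.
\]
The derivative of $\hat q^{-1}C_1\cdots C_n$ is $\sum_i\xi_i\phi_i$. This map to the space of matrices is surjective, because the $\phi_i$ span, and its kernel is the tangent space of $\check X$.

Hence \eqref{eq:form} vanishes along $\check X$ if and only if its extension equals
\[
\tr\Big(L\sum_i\xi_i\phi_i\Big)=\sum_i\phi_iL\xi_i
\]
for some matrix $L$, which is then unique. Comparing the coefficients of each $\xi_i$ gives \eqref{eq:rec}.

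For the last assertion, let $\zeta\in\bC^*$ act by $C_i\mapsto\zeta D_\zeta^{-1}C_iD_\zeta$, where $D_\zeta={\rm diag}(\zeta,\dots,\zeta^k)$. This action preserves companion matrices. It multiplies $\tr C_i$, $\det C_i$, $\mu$ and the scalar matrix $C_1\cdots C_n$ by $\zeta$, $\zeta^k$, $\zeta^c$ and $\zeta^n$ respectively. Evaluating the above equality of one-forms on its generating vector gives
\[
\sum_i\tr C_i+c\mu+k\sum_it_i=n\tr L.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:det}
Let $(\phi_i)$ be any sequence of rows satisfying $\phi_{i-n}=\hat q\phi_i$ and \eqref{eq:rec}. Suppose that $Y=0$, or that $Y=\epsilon v\phi_s$ for a column $v$ with $\phi_jv=0$ for $n-k<j<n$. Then
\[
\det\Phi_{i-1}=\det\Phi_i\cdot\det(L_i-\theta_i)\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
We may assume $0\le i<n$. For $i-k<j<i$ we have
\[
\phi_j(L_i-\theta_i)=\phi_{j-1}+(\theta_j-\theta_i)\phi_j+\phi_j(L_i-L_j).
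\]
We claim that the last term lies in the span of $\phi_j,\dots,\phi_{i-1}$. Suppose $L_i\ne L_j$, so that the term is $\pm\phi_jY$. If $i>s$, then $j\le s<i$, and $\phi_jY$ is a multiple of $\phi_s$. If $i\le s$, then $-k<j<0$, and $\phi_jY=0$. This proves the claim. Together with \eqref{eq:rec} for the last row, it shows that $\Phi_i(L_i-\theta_i)$ is a unitriangular matrix times $\Phi_{i-1}$.
\end{proof}

\subsection{Ring presentation of $\Jac_T(f_Z)$}\label{subsec:Jac}

\begin{proposition}\label{prop:Jac}
The assignment $g=\det(u-L)$, together with $\mu$ if $a=0$ and with $\bar g=\det(u-L+Y)$ if $a=1$, identifies the zero scheme of \eqref{eq:form} with ${\rm Spec}\,\cR$. It matches the two meanings of $\mu$, and those of $\epsilon$.
\end{proposition}

\begin{proof}
If $a=0$, put $\bar g=g$. For a polynomial $p$ of degree less than $k$, let $[p]$ be its coefficient of $u^{k-1}$.

Start with a solution of \eqref{eq:rec}. We have $L_i=L-Y$ for $n-k<i<n$, since $s<m$ when $a=1$. So for $0\le j<k$, the row $\phi_{n-1-j}$ is obtained from $\phi_{n-1}$ by applying a monic polynomial of degree $j$ in $L-Y$. These $k$ rows form a basis. We may thus identify the module of rows with the module of polynomials of degree less than $k$, in such a way that $\phi_{n-1}=1$ and $L-Y$ is multiplication by $u$ modulo $\bar g$. By \eqref{eq:twist}, the column $v_n$ is the functional $p\mapsto[p]$.

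If $a=0$, the equality $\phi_{-1}=\hat q\phi_{n-1}$ becomes the congruence in \eqref{eq:rel0}.

If $a=1$, then $\phi_s$ is the remainder $r$ of $P$ modulo $\bar g$, and $L$ acts by
\[
p\longmapsto up-[p]\,\bar g+\epsilon[p]\,r.
\]
This is multiplication by $u$ modulo $\bar g-\epsilon r$. Therefore $g=\bar g-\epsilon r$, which is equivalent to the first congruence in \eqref{eq:rel1}. It also gives $\mu=\epsilon[r]=[\bar g-g]=\sum_j y_j-\sum_i x_i$. The equality $\phi_{-1}=\hat q\phi_{n-1}$ becomes $Qr\equiv\hat q\pmod g$. After multiplication by the unit $\epsilon$, this is the second congruence in \eqref{eq:rel1}.

In both cases, \eqref{eq:PhiDelta} and Lemma \ref{lem:det} give
\begin{equation}\label{eq:eps}
\frac{\Delta_{s+1}}{\Delta_1}=\frac{\det\Phi_0}{\det\Phi_s}=\prod_{l=1}^s\det(L-\theta_l)=\prod_{l=1}^s\prod_{j=1}^k(y_j-\theta_l).
\end{equation}
So the two definitions of $\epsilon$ agree, and we have obtained a point of ${\rm Spec}\,\cR$.

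Conversely, take a point of ${\rm Spec}\,\cR$. On polynomials of degree less than $k$, let $L$ and $L-Y$ be multiplication by $u$ modulo $g$ and modulo $\bar g$ respectively. Put $\phi_{n-1}=1$, and define $\phi_{n-2},\dots,\phi_{-1}$ by \eqref{eq:rec}. Let $v$ be the functional $p\mapsto[p]$. Reading the computations above backwards, we get $\phi_{-1}=\hat q\phi_{n-1}$, and also $Y=\epsilon v\phi_s$ if $a=1$. Extend the sequence by $\phi_{i-n}=\hat q\phi_i$. Then the hypotheses of Lemma \ref{lem:det} hold.

Every $L_i-\theta_i$ is invertible. For $a=0$ this is immediate from \eqref{eq:rel0}. For $a=1$, the second congruence in \eqref{eq:rel1} shows that $Q$ and $\bar g$ are units modulo $g$. Then $g$ is a unit modulo $\bar g$, and so is $P$, by the first congruence.

Since $\Phi_{n-1}$ is invertible, Lemma \ref{lem:det} now shows that all $\Phi_i$ are invertible. So $(\phi_i)$ defines a point $(v_i)$ of $\check X$, and $v_n=v$. By \eqref{eq:eps}, the function $\epsilon$ takes the prescribed value at this point, and hence so does $\mu$. By Lemma \ref{lem:crit}, the point is a zero of \eqref{eq:form}. The two constructions are mutually inverse.
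\end{proof}

\begin{proposition}\label{prop:domain}
The ring $\cR$ is an integral domain of dimension $n+2$.
\end{proposition}

\begin{proof}
We take as coordinates $\theta_1,\dots,\theta_n$, $\epsilon$, $\hat q$ and the coefficients of $g$. If $a=1$, we add the coefficients of $r=(\bar g-g)/\epsilon$. The congruences become
\[
\begin{array}{ll}
\prod_{l=1}^n(u-\theta_l)\equiv\hat q\pmod g&\text{if }a=0,\\[3pt]
P\equiv r\pmod{g+\epsilon r},\qquad Qr\equiv\hat q\pmod g\qquad&\text{if }a=1.
\end{array}
\]
They imply that $\prod_j\prod_{l\le s}(y_j-\theta_l)$ is a unit. So $q_1$ is recovered from the definition of $\epsilon$. The remaining variables $q_2$, $\mu$ and $t$ are then recovered too. Let $\mathcal C$ be the scheme defined by these congruences, with $\hat q$ invertible but with $\epsilon$ allowed to vanish. Then ${\rm Spec}\,\cR$ is the open subscheme $\{\epsilon\ne0\}$ of $\mathcal C$.

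We map $\mathcal C$ to an open subset $\mathcal B$ of $\mathbb A^{n+2}$. If $a=0$, the congruence says that
\[
\prod_{l=1}^n(u-\theta_l)=gh+\hat q
\]
for a unique monic $h$ of degree $n-k$. Let $\mathcal B$ be the space of all $(g,h,\epsilon,\hat q)$ with $\hat q\neq0$.

If $a=1$, the second congruence says that $Q$ is a unit modulo $g$, and it determines $r$. The first says that
\[
\prod_{s<l<n}(u-\theta_l)=(g+\epsilon r)h+r
\]
for a unique monic $h$ of degree $n-1-s-k\ge0$. Let $\mathcal B$ be the space of all $(g,h,\theta_1,\dots,\theta_s,\theta_n,\epsilon,\hat q)$ such that $\hat q$ and the resultant of $g$ and $Q$ are nonzero.

In both cases, $\mathcal C$ is the scheme of ordered factorizations into linear factors of a monic polynomial over $\mathcal B$. So $\mathcal C\to\mathcal B$ is finite, flat and surjective. In particular $\mathcal C$ has no embedded components, and each irreducible component has dimension $n+2$ and maps onto $\mathcal B$.

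Consider the fibre of $(\theta,\epsilon,\hat q):\mathcal C\to\mathbb A^{n+2}$ over $(0,0,1)$. It is the scheme of monic divisors $g$ of $u^n-1$ of degree $k$, which is finite, reduced and nonempty. At a point $o$ of this fibre, the tangent space of $\mathcal C$ has dimension at most $n+2$. So $\mathcal C$ is smooth at $o$.

All the $\theta_l$ vanish at $o$, so $o$ is the only point in its fibre over $\mathcal B$. Hence every irreducible component passes through the smooth point $o$. It follows that $\mathcal C$ is irreducible and generically reduced, and therefore integral. Its open subscheme $\{\epsilon\ne0\}$ is nonempty, because $\epsilon$ is a coordinate on $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Propositions \ref{prop:Jac} and \ref{prop:domain} with the last assertion of Lemma \ref{lem:crit}, noting that $\tr L=\sum_jy_j$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:pres} and \ref{thm:nonFano}}

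By Lemma \ref{lem:reduction} we may assume $a\le1$. Theorems \ref{thm:B} and \ref{thm:A} give a homomorphism of $\bC[t,q_1^{\pm1},q_2^{\pm1}]$-algebras
\[
\Psi:\Jac_T(f_Z)\cong\cR\longrightarrow\cQ.
\]
Its image is a finitely generated algebra containing the polynomial ring $\bC[t,q_1,q_2]$, so it has dimension at least $n+2$. Every proper quotient of the domain $\cR$ has dimension less than $n+2$. Hence $\Psi$ is injective.

By Proposition \ref{prop:kappa}(3), we have
\[
\Psi(f_Z)=\kappa(\varsigma)=c_1^T(X)+\partial_{c_1(X)}\tau,\qquad \Psi(\mu)=E+\partial_E\tau.
\]
By Proposition \ref{prop:kappa}(1), the map $\kappa$ sends lifts of a $\bC[t]$-basis of $H_T^*(X)$ to a $\bC[t][[q_1,q_2]]$-basis of $H_T^*(X)[[q_1,q_2]]$. This proves Theorem \ref{thm:nonFano}.

If $X$ is Fano, then by Proposition \ref{prop:kappa}(4) we have $\tau=0$, and $\Psi$ maps the image of $\sA[q_1,q_2]$ onto $QH_T^*(X)$. So $\Psi$ is an isomorphism onto $\cQ=QH_T^*(X)[q^{-1}]$. This proves Theorems \ref{thm:main} and \ref{thm:pres}; the non-equivariant statement follows by setting $t=0$.\qed

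\section{The toric superpotential and the Fano condition}\label{sec:sharp}

Throughout this section, $a=0$ and $t=0$.

\begin{example}\label{ex:tor}
Let $k=2$ and $s=1$, so that $X=X_{2,n}$ and $\lambda=(1,1)$. The functions
\[
z_{0,j}=p_{(j)}/p_\emptyset,\qquad z_{1,j}=p_{(j,j)}/p_{(j-1)}\qquad(1\le j\le m)
\]
are coordinates on an open torus in $\check X$. The three-term Pl\"ucker relations give
\[
\frac{p_{(j+1,j)}}{p_{(j,j)}}=\frac{z_{0,j+1}}{z_{0,j}}+\frac{z_{1,j+1}}{z_{1,j}}\quad(1\le j<m),\qquad\frac{p_{(m,1)}}{p_{(m)}}=\sum_{j=1}^m\frac{z_{1,j}}{z_{0,j}}.
\]
The other three terms of \eqref{eq:fZ} are $z_{0,1}$, $q_1q_2/z_{1,m}$ and $z_{1,1}/q_1$. So $f_Z$ restricts to the Laurent polynomial $f_{\rm tor}$ of \cite{HKLS25}.

Now take $n=5$ and $(q_1,q_2)=(1,-1)$. Then $\mu=1$ and $g=u^2-u+1$ solve \eqref{eq:rel0}. When $Y=0$, equation \eqref{eq:rec} implies $v_{j+1}=(L-\theta_j)v_j$, as one sees by applying $\phi_{j-k+1},\dots,\phi_j$ to both sides. At our critical point we therefore have $v_3=L(L-1)v_1=-v_1$. So $p_{(1)}=0$, and the point lies outside the torus. Thus $f_{\rm tor}$ has fewer than $\dim H^*(X_{2,5})=16$ critical points at this value of $(q_1,q_2)$, counted with multiplicity. For the analogous phenomenon on the Grassmannian itself, see \cite{CK26b}.
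\end{example}

\begin{proposition}\label{prop:sharp}
Let $Z=G(k,n-s)$. Then $\Jac(f_Z)$ is a free $\bC[q_1^{\pm1},q_2^{\pm1}]$-module of rank $\dim H^*(X)$ if and only if $X$ is Fano.
\end{proposition}

\begin{proof}
One direction follows from Theorem \ref{thm:main}. Suppose that $c=ks>n$, and restrict to $\hat q=1$. Let $\Sigma$ be the curve of pairs $(\mu,g)$ such that $g$ is a monic divisor of $u^{n-s}(u-\mu)^s-1$ of degree $k$. It is finite and flat of degree $\binom nk$ over the $\mu$-line. It is \'etale over $\mu=0$, hence reduced.

By Theorem \ref{thm:B}, the critical scheme is $\Sigma\setminus\{\mu=0\}$, and it maps to the parameter line by
\[
\varphi=q_1^{-1}=\mu\prod_{j=1}^k(y_j-\mu)^{-s}.
\]
The function $\varphi$ is regular on $\Sigma$. It has $\binom nk$ zeros there, all simple, and every component contains one of them.

As $\mu\to\infty$, the polynomial $u^{n-s}(u-\mu)^s-1$ has $n-s$ simple roots tending to $0$, and $s$ simple roots with $|u-\mu|^s\sim|\mu|^{s-n}$. If $g$ has $j$ roots of the second kind, then $|\varphi|\sim|\mu|^{1-c+jn}$. Counting the zeros of $\varphi$ on the smooth completion of $\Sigma$, we get
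\[
\deg\varphi=\binom nk+\sum_{j\ge0}\binom sj\binom{n-s}{k-j}\max(0,\,c-1-jn).
\]
The first term and the term $j=0$ add up to $\dim H^*(X)$. If $c>n+1$, the term $j=1$ is positive, so the generic rank is too large. If $c=n+1$, then $\varphi$ has a finite nonzero limit along the branches with $j=1$. In that case the critical scheme is not finite over the parameter space.
\end{proof}

\end{document}
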